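\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[ruled,vlined,algo2e]{algorithm2e}

\def\cA{\mathcal{A}}
\def\cI{\mathcal{I}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}

\def\dom{\textsc{Dom-Enum}}
\def\idom{\textsc{IDom-Enum}}
\def\cliq{\textsc{Clique-Enum}}
\def\trans{\textsc{Trans-Enum}}
\def\Ins{\mathit{Insert}}
\def\Test{\mathit{Test}}
\def\Alg{\mathit{IndDom}}

\newcommand{\size}[1]{\|#1\|}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\title[Independent Dominating Sets with Linear Delay]{On the Enumeration of Independent Dominating Sets and Maximal Cliques with Linear Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

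\begin{abstract}
An independent dominating set of a graph, or equivalently a maximal independent set, is a set of pairwise non-adjacent vertices in which every other vertex has a neighbour. We study the problem \idom\ of listing these sets. Up to complementation, it is the enumeration of minimal transversals when all hyperedges have two vertices. For graphs with $n$ vertices and $m$ edges, the best delays known were $O(nm)$, obtained in 1977, and roughly $O(n^{2.09})$, obtained with fast matrix multiplication. We first show that \idom\ can be solved with delay $O(n+m)$ in all graphs. We then prove the same bound for the enumeration of maximal cliques, where $m$ still counts the edges of the input graph. Finally, we deduce a delay of $O(qd^2)$ for the maximal cliques of $d$-degenerate graphs with clique number $q$. The algorithms are deterministic and use no matrix multiplication. They keep the solutions in memory, so their space is proportional to the number of solutions.
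\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A dominating set of a graph is \emph{independent} if no edge joins two of its vertices. The independent dominating sets are exactly the maximal independent sets. Each of them is a minimal dominating set, and they are the maximal cliques of the complement graph. Listing them is one of the oldest enumeration problems, with uses in graph colouring, clustering, data mining and bioinformatics. We write \idom\ for this problem, and \cliq\ for the enumeration of maximal cliques.

A graph may have exponentially many such sets, so an algorithm is usually judged by its \emph{delay}, the longest time that it runs without producing a solution. A natural target is a delay linear in the size of the graph, since this is the time that the greedy algorithm takes to find a single solution.

Kant\'e, Limouzy, Mary and Nourine \cite{KLMN14} studied three other forms of domination. They proved that the enumeration of minimal dominating sets (\dom) and that of minimal total dominating sets are equivalent to the enumeration of minimal transversals of hypergraphs (\trans), and that the connected variant is at least as hard. They also obtained linear delay for \dom\ in split graphs and in $P_6$-free chordal graphs. It is now known that some restriction on the graph is needed. Kobayashi, Kurita and Wasa \cite{KKW26} showed that \trans\ has no output-polynomial time algorithm under the Exponential Time Hypothesis, and Elbassioni, Gajjala and Ray \cite{EGR26} gave a matching upper bound. Under the Strong Exponential Time Hypothesis, Mary \cite{Mary26} excluded polynomial delay even for hyperedges of size at most four. Of these four forms of domination, only the independent one can therefore be expected to admit linear delay in all graphs.

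For \idom\ in graphs with $n$ vertices and $m$ edges, Tsukiyama, Ide, Ariyoshi and Shirakawa \cite{TIAS77} obtained delay $O(nm)$ in 1977. Johnson, Yannakakis and Papadimitriou \cite{JYP88} obtained cubic delay in lexicographic order, using exponential space. For \cliq, Chiba and Nishizeki \cite{CN85} obtained $O(am)$, where $a$ is the arboricity. All these bounds are cubic for dense graphs. To our knowledge, the only general improvements rely on fast matrix multiplication. Makino and Uno \cite{MU04} reached $O(n^{2.38})$. Comin and Rizzi \cite{CR18} reached $O(n^{2.094})$ after a polynomial pre-processing; their exponent depends on the cost of rectangular products, and their method computes $n^2$ matrix entries per solution. Better bounds are known in special classes. Linear time per maximal independent set is known for chordal graphs \cite{Leung84} and for proper minor-closed classes \cite{Epp09}, whereas for bounded degeneracy the bound of \cite{Epp09} is only subquadratic. Time $O(n^2)$ per solution is known for the maximal bicliques of a bipartite graph \cite{NR99,GNS09}. For \cliq\ there are also bounds in terms of the maximum degree and the degeneracy \cite{MU04,CGMV20,Man17}.

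We prove that \idom\ can be solved with delay $O(n+m)$ in every graph (Theorem \ref{thm:idom}). The algorithm is deterministic and combinatorial, and the bound includes the time before the first output. It follows that \trans\ has linear delay when the hyperedges have size at most two. Passing to the complement graph would give delay $O(n^2)$ for \cliq. We show that this problem has delay $O(n+m)$ as well (Theorem \ref{thm:clique}), and we derive a bound for degenerate graphs (Corollary \ref{cor:degenerate}).

The classical algorithms move from one solution to another by forcing in a vertex and completing the result greedily. There are up to $n$ moves per solution, and each costs $O(n+m)$. Most moves lead to a known solution, and our aim is to recognise this without examining the edges. We partition the vertices into independent sets. The part of a class that an independent set leaves undominated is always the trace of a solution, so there are few such parts, and we can afford to tabulate the effect of each vertex on each of them. For bipartite graphs this is close to the lattice construction of Nourine and Raynaud \cite{NR99}. In general a move must consult one table per class, and two further ideas are needed. First, if the classes are obtained by repeatedly removing a \emph{maximum} independent set, then all these consultations together cost only $O(n)$. Finding such a partition is NP-hard, but recursive enumerations provide one that is good enough. Second, a suitable degree threshold $\Delta$ leaves only $O(\Delta)$ moves per solution, each of cost $O(m/\Delta)$.

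The price is memory. Our linear delay algorithms use $O(n+m)$ words per solution, while those of \cite{TIAS77,CN85,MU04,CR18} use polynomial space. In particular, we do not settle the question of Comin and Rizzi \cite{CR18}, who ask for delay $n^{2+o(1)}$ together with polynomial space.

\medskip

\paragraph{\bf Paper Organisation.} Section \ref{sec:prelim} fixes the notation and the model of computation. Section \ref{sec:greedy} constructs the partitions, and Section \ref{sec:traces} describes the data structure that recognises known solutions. The algorithm for \idom\ is given in Section \ref{sec:idom}. Section \ref{sec:cliques} deals with \cliq.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple and undirected, and are given by adjacency lists. When the graph $G$ is clear, $n$ and $m$ are its numbers of vertices and edges. We put $\size{G}:=1+n+m$. We write $N(x)$ for the set of neighbours of $x$, $N[x]$ for $N(x)\cup\{x\}$, and $\deg(x)$ for $|N(x)|$. For $X\subseteq V(G)$, the set $N(X)$ consists of the vertices with a neighbour in $X$. The subgraphs induced by $X$ and by $V(G)\setminus X$ are $G[X]$ and $G\setminus X$.

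Let $\cI(G)$ be the family of maximal independent sets of $G$, and let $\mu(G):=|\cI(G)|$. For the graph without vertices, $\cI(G)=\{\emptyset\}$. Solutions are stored as bit vectors. An independent set can be extended greedily to a maximal one in time $O(\size{G})$. So can a clique, by maintaining for each vertex its number of neighbours in the clique.

\begin{lem}[Folklore]\label{lem:mono}
Let $H$ be an induced subgraph of $G$. No member of $\cI(G)$ contains two distinct members of $\cI(H)$. In particular, $\mu(H)\leq \mu(G)$.
\end{lem}

\begin{proof}
If $T\in\cI(G)$ contains $S\in\cI(H)$, then $T\cap V(H)=S$ by the maximality of $S$.
\end{proof}

The next lemma is the principle behind the algorithms of \cite{TIAS77,LLR80}.

\begin{lem}\label{lem:closure}
Let $B\subseteq V(G)$ and $\cR\subseteq\cI(G)$. Suppose that each of the following sets is contained in a member of $\cR$:
\begin{enumerate}
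\item[(i)] every member of $\cI(G\setminus B)$;
\item[(ii)] every set $(S\setminus N(z))\cup\{z\}$ with $S\in\cR$ and $z\in B\setminus S$.
\end{enumerate}
Then $\cR=\cI(G)$.
\end{lem}

\begin{proof}
Let $T\in\cI(G)$. By (i), some $S\in\cR$ contains $T\setminus B$. Choose it with $|S\cap T|$ maximum. If there were a vertex $z\in T\setminus S$, it would lie in $B$, and (ii) would give a member of $\cR$ containing $(S\cap T)\cup\{z\}$. Hence $T\subseteq S$, and so $T=S$.
\end{proof}

We work on a random access machine with unit-cost arithmetic on words of $\Theta(\log(n+s))$ bits, where $s$ is the number of solutions. This is the word size needed to address the stored solutions. The memory is initially zero, and \emph{space} is the number of cells written. An algorithm has \emph{delay} $f$ if it outputs each solution exactly once and makes at most $f$ steps before the first output, between two outputs, and after the last one.

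\begin{lem}[Folklore]\label{lem:names}
Sequences of non-negative integers can be given integer \emph{names}, on-line, so that two sequences have the same name if and only if they are equal. Given the name of a sequence and an integer $b$, the name of the sequence extended by $b$ is obtained in constant time.
\end{lem}

\begin{proof}
Keep the sequences in a trie whose nodes are numbered in order of creation, and name a sequence by the number of its node. Store the child of node $a$ for the symbol $b$ at index $(a+b)^2+a$ of an array. Distinct pairs have distinct indices.
\end{proof}

The integers that we name are polynomially bounded in $n+s$, so these indices fit in a constant number of words. We use a separate table for each of a constant number of kinds of sequences. To each name we attach one memory cell, initially empty, called its \emph{cell}. A table can be erased in time proportional to the work done on it. The array in the proof is sparse. Replacing it by a hash table \cite{DKM94} makes the memory contiguous and preserves our total running times in expectation.

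Our algorithms are recursive and return their solutions only at the end. We turn them into algorithms with small delay by a variant of the usual queue argument (see \cite{CS19}).

\begin{lem}\label{lem:delay}
Let $\cA$ be an algorithm that computes the list $\cI(G)$. Suppose that it maintains a counter $k$, starting at $1$ and growing by unit steps, such that
\begin{enumerate}
\item[(i)] whenever $k$ grows, one can produce $k$ distinct maximal independent sets of one induced subgraph of $G$ in time $O(k\size{G})$;
\item[(ii)] at every moment, the time spent so far is $O(k\size{G})$.
\end{enumerate}
Then $\cI(G)$ can be enumerated with delay $O(\size{G})$ and space $O(\mu(G)\size{G})$. The same holds for maximal cliques.
\end{lem}

\begin{proof}
By Lemma \ref{lem:mono}, we always have $k\leq\mu(G)$. To \emph{offer} a solution is to append it to a queue unless it was offered before. With a binary trie, this takes time $O(\size{G})$. We first offer one greedy solution and then run $\cA$. Whenever $k$ reaches a power of two, we extend the $k$ sets given by (i) to members of $\cI(G)$ and offer them. They are distinct by Lemma \ref{lem:mono}. When $\cA$ stops, we offer all members of its list.

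Let $1\leq j\leq\mu(G)$, and let $2^i$ be the least power of two with $2^i\geq j$. If $k$ reaches $2^i$, then $j$ solutions have entered the queue after $O(2^i\size{G})$ steps. Otherwise $\cA$ stops after $O(j\size{G})$ steps, and offering the first $j$ members of its list takes $O(j\size{G})$ more. So there is a constant $c$ such that, for every $j$, the $j$-th solution enters the queue within $cj\size{G}$ steps, and the whole run takes at most $c\mu(G)\size{G}$ steps. We output one solution from the queue every $c\size{G}$ steps, and we empty the queue when the run is over.
\end{proof}

\section{Greedy Partitions}\label{sec:greedy}

All partitions in this paper are ordered. For a partition with classes $C_j$, the \emph{level} $\ell(x)$ of a vertex $x$ is the index of its class. We write $C_{>j}$ for the union of the classes of index greater than $j$, and define $C_{\geq j}$ likewise. In this section each vertex $x$ has a positive integer weight $w(x)$, and $w(X):=\sum_{x\in X}w(x)$. We look for a partition into independent sets in which \emph{every} independent set has a small weighted sum of levels.

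\begin{defn}
A partition $(C_1,\ldots,C_p)$ of $V(H)$ into non-empty sets is \emph{greedy} if each $C_j$ is an independent set of maximum weight in $H[C_{\geq j}]$.
\end{defn}

These partitions are classical in approximate colouring (see for instance \cite{BBHST98}). They are easy to compute once all maximal independent sets are known.

\begin{lem}\label{lem:greedy}
Given the list $\cI(H)$, a greedy partition of $H$ can be computed in time $O((1+|V(H)|)\,\mu(H))$.
\end{lem}

\begin{proof}
Let $U$ be the set of vertices not yet placed, and maintain $w(S\cap U)$ for each $S\in\cI(H)$. Every independent subset of $U$ is contained in some $S\cap U$, so the heaviest of these sets can be taken as the next class. Choosing it takes time $O(\mu(H))$, and listing it takes time $O(|V(H)|)$. There are at most $|V(H)|$ rounds. There are also at most $\mu(H)$ rounds, since no $S$ is chosen twice. Finally, updating the weights takes time $O(\mu(H))$ for each vertex that leaves $U$.
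\end{proof}

We cannot apply this lemma to the graph whose solutions we are looking for. We apply it instead to four subgraphs with few edges.

\begin{lem}[Folklore]\label{lem:cut}
In time $O(\size{G})$, any set $W\subseteq V(G)$ can be split into four sets $W_1,\ldots,W_4$, possibly empty, such that the graphs $G[W_i]$ have at most $m/4$ edges in total.
\end{lem}

\begin{proof}
Place the vertices one at a time, each in the part that contains the fewest of its neighbours placed so far.
\end{proof}

\begin{prop}\label{prop:levels}
Let $W$ be the disjoint union of $W_1,\ldots,W_4$. From greedy partitions of the graphs $G[W_i]$ one can compute, in time $O(1+|W|)$, a partition $(C_1,\ldots,C_p)$ of $W$ into non-empty independent sets such that every independent set $X\subseteq W$ satisfies
\[
\sum_{x\in X}w(x)\,\ell(x)\leq 4\,w(W).
\]
\end{prop}

\begin{proof}
In a greedy partition the weights of the classes do not increase. Merge the four sequences into one sequence $(C_1,\ldots,C_p)$ of non-increasing weight, keeping the order within each of them.

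Fix $i$ and $j$. If $W_i\cap C_{\geq j}$ is not empty, it is the union of a final segment of the greedy partition of $G[W_i]$. The first class of this segment is a heaviest independent subset of $W_i\cap C_{\geq j}$, and its weight is at most $w(C_j)$. Hence $w(X\cap W_i\cap C_{\geq j})\leq w(C_j)$. Summing over $i$ and $j$ gives
\[
\sum_{x\in X}w(x)\,\ell(x)=\sum_{j=1}^p w(X\cap C_{\geq j})\leq 4\sum_{j=1}^p w(C_j)=4\,w(W).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:levels}
From greedy partitions of the graphs $G[W_i]$ for unit weights one can compute, in time $O(\size{G})$, a partition $(C_1,\ldots,C_p)$ of $W$ into non-empty independent sets such that $\ell(x)\leq\deg(x)+1$ for all $x\in W$, and $\sum_{x\in X}\ell(x)\leq 4|W|$ for every independent set $X\subseteq W$.
\end{cor}

\begin{proof}
Start from the partition of Proposition \ref{prop:levels}. Take the vertices by increasing level, and give each one, as its new level, the least positive integer not already given to a neighbour. The new classes are independent, no level is skipped, and the new level of $x$ is at most $\deg(x)+1$. The neighbours treated before $x$ have a smaller old level than $x$. By induction, no level increases.
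\end{proof}

\section{Traces}\label{sec:traces}

Throughout this section $(C_0,C_1,\ldots,C_p)$ is a partition of $V(G)$ into independent sets, in which only $C_0$ may be empty. We put $K:=C_{>0}$. The vertices are numbered by non-decreasing level, and all lists of vertices are sorted accordingly. The adjacency lists can be sorted in time $O(\size{G})$.

\begin{defn}\label{def:gamma}
For an independent set $X$ and $0\leq j\leq p$, let
\[
A_j(X):=C_j\setminus N(X\cap C_{>j}).
\]
The \emph{extension} $\gamma(X)$ is built by scanning the vertices in order, and keeping a vertex $y$ if $y\in A_{\ell(y)}(X)$ and no neighbour of $y$ has been kept before.
\end{defn}

\begin{lem}\label{lem:gamma}
The set $\gamma(X)$ is a maximal independent set containing $X$, and it is equal to $\gamma(X\cap K)$. It can be computed in time $O(\size{G})$.
\end{lem}

\begin{proof}
The set $\gamma(X)$ is independent by construction. Let $x\in X$. Since $X$ is independent, $x\in A_{\ell(x)}(X)$. A neighbour $y$ that precedes $x$ has a smaller level, so $y\notin A_{\ell(y)}(X)$ and $y$ is not kept. Hence $x$ is kept. A vertex that is not kept has a neighbour in $X$ or a kept neighbour, so $\gamma(X)$ is maximal. No set $A_j(X)$ depends on $X\cap C_0$, whence $\gamma(X)=\gamma(X\cap K)$. Finally, the decision on $y$ needs only its adjacency list.
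\end{proof}

The \emph{trace} of a set $T$ on $C_j$ is $T\cap C_j$. Suppose that we compute $A_j(X)$ by removing the neighbourhoods one at a time. The next lemma shows that every intermediate result is the trace of a solution.

\begin{lem}\label{lem:trace}
Let $Y\subseteq C_{>j}$ be independent, and let $A:=C_j\setminus N(Y)$. Then $A\cup Y$ is independent, and every maximal independent set containing it has trace $A$ on $C_j$.
\end{lem}

\begin{proof}
Both $A$ and $Y$ are independent, and no edge joins them. Every vertex of $C_j\setminus A$ has a neighbour in $Y$.
\end{proof}

For each known trace $A$ and each $x\in C_{>j}$ we shall need to identify the set $A\setminus N(x)$. In a sparse graph we cannot afford to write these sets down, so we use the doubling technique of Karp, Miller and Rosenberg \cite{KMR72}.

\begin{lem}\label{lem:diff}
After a pre-processing in time $O(\size{G})$, the following can be done on-line. Given $j$ and $A\subseteq C_j$, one computes integers $\nu_{j,x}(A)$ for all $x\in C_{>j}$ in time
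\[
O\Big(1+|C_j|+\sum_{x\in C_{>j}}\big(1+|N(x)\cap C_j|\big)\Big),
\]
in such a way that $\nu_{j,x}(A)=\nu_{j,x}(A')$ if and only if $A\setminus N(x)=A'\setminus N(x)$.
\end{lem}

\begin{proof}
Let $b:=\lceil\log_2(n+1)\rceil$. The pre-processing cuts each adjacency list according to the levels. It also tabulates $\lfloor\log_2t\rfloor$ for $1\leq t\leq n$ and $2^h$ for $0\leq h\leq b$.

Cut $C_j$ into $r$ consecutive blocks of $b$ vertices, the last one possibly shorter. The bit vector of $A$ then becomes a word $a_1\cdots a_r$ of integers smaller than $2^b$. A \emph{window} is a factor of this word whose length is a power of two. A window of length one is labelled by its letter, and a longer window by the name of the pair of labels of its two halves. Two windows of equal length, even from different sets $A$, have the same label if and only if they are equal. If $r\geq 2$, there are at most $r(1+\lfloor\log_2r\rfloor)\leq rb\leq 2|C_j|$ windows, and otherwise there is at most one. All labels are thus computed in time $O(1+|C_j|)$.

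Let $x\in C_{>j}$, and say that a block is \emph{touched} if it contains a neighbour of $x$. We form a sequence from left to right. A touched block contributes its letter, with the bits of the neighbours of $x$ cleared. A maximal run of $t$ untouched blocks contributes the labels of its first and last windows of length $2^{\lfloor\log_2t\rfloor}$, which together cover the run. This sequence is formed in time $O(1+|N(x)\cap C_j|)$. Its layout depends only on $j$ and $x$, so it determines $A\setminus N(x)$ and is determined by it. We take its name as $\nu_{j,x}(A)$.
\end{proof}

We can now describe the data structure. A test may fail although $\gamma(X)$ is already known. This does no harm, because every failure yields a new solution.

\begin{prop}\label{prop:structure}
Suppose that $\ell(x)\leq\deg(x)+1$ for every vertex $x$. After a pre-processing in time $O(\size{G})$, one can maintain a family $\cR\subseteq\cI(G)$, initially empty, under the following operations.
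\begin{enumerate}
\item[(i)] $\Ins(T)$ adds a set $T\in\cI(G)\setminus\cR$ to $\cR$ in time $O(\size{G})$.
\item[(ii)] $\Test(X)$ takes an independent set $X\subseteq K$ and runs in time
\[
O\Big(1+|K|+\sum_{x\in X}\ell(x)\Big).
\]
It either \emph{succeeds}, and then $\gamma(X)\in\cR$, or \emph{fails}, and then a member of $\cI(G)\setminus\cR$ can be computed in additional time $O(\size{G})$.
\end{enumerate}
\end{prop}

\begin{proof}
Besides the list $\cR$, we keep a set of states and a forest.

A \emph{state} of level $j$ is the trace on $C_j$ of a member of $\cR$. Each state has one record, found through the cell of the sequence formed by $j$ and its bit vector. For each $j$ we also keep a pointer to the state $C_j$, if it exists. The record of a state $A$ holds its bit vector and, in an array indexed by $x\in C_{>j}$, the name of the triple $(j,x,\nu_{j,x}(A))$. We call this name the \emph{link} of $A$ for $x$. When a state $A'$ is created, we write a pointer to it in the cell of its link for each $x$ such that $A'\cap N(x)=\emptyset$. By Lemma \ref{lem:diff}, the cell of the link of $A$ for $x$ therefore points to $A\setminus N(x)$ if this set is a state of level $j$, and is empty otherwise.

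The forest has one binary trie for each state $A$ of level $0$, whose root is kept in the record of $A$. This trie contains the bit vectors of $T\cap K$ for all $T\in\cR$ with $T\cap C_0=A$. A node that branches on a vertex $y$ determines the set $P$ of vertices of $T$ that precede $y$, including those in $C_0$. The node holds a flag telling whether $y$ has a neighbour in $P$.

To insert $T$, we look up its $p+1$ traces and create those that are new. Since $\sum_j|C_{>j}|=\sum_x\ell(x)\leq n+2m$, the costs in Lemma \ref{lem:diff} add up to $O(\size{G})$. The conditions $A'\cap N(x)=\emptyset$ are checked within the same bound. We then add $T$ to the forest. The flag of a new node that branches on $y$ is found from the adjacency list of $y$. This proves (i).

The test has two phases. In the first, for each $j$, we start from the state $C_j$ and follow the links for the vertices of $X\cap C_{>j}$, which form a final segment of the list $X$. Suppose that the initial state is missing or that a cell is empty. Then we have found a set $Y\subseteq X\cap C_{>j}$ such that $C_j\setminus N(Y)$ is not a state. In this case the test fails, and Lemma \ref{lem:trace} gives a maximal independent set outside $\cR$. Otherwise we obtain the records of all the sets $A_j(X)$. As $p\leq|K|$, the time taken is proportional to
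\[
\sum_{j=0}^p\big(1+|X\cap C_{>j}|\big)\leq 1+|K|+\sum_{x\in X}\ell(x).
\]

In the second phase we follow the path of $\gamma(X)$ in the trie of $A_0(X)=\gamma(X)\cap C_0$. At a node that branches on $y$, Definition \ref{def:gamma} keeps $y$ exactly when $y\in A_{\ell(y)}(X)$ and the flag is false. Both conditions are read in constant time. If the required child is missing, then $\gamma(X)\notin\cR$. The test fails, and the new solution is $\gamma(X)$, computed by Lemma \ref{lem:gamma}. If we reach a leaf, then $\gamma(X)\in\cR$ and the test succeeds. This phase takes time $O(1+|K|)$.
\end{proof}

\section{\idom\ Admits Linear Delay}\label{sec:idom}

With the partition of Corollary \ref{cor:levels} on $K$, a test takes time $O(1+|K|)$. Lemma \ref{lem:closure} calls for $|B|$ tests per solution. We now choose $B$ and $K$ so that the product of their sizes is linear.

\begin{lem}\label{lem:threshold}
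Let $F$ be a graph with $m\geq1$ edges, and let $uv$ be an edge for which $\Delta:=\max\{\deg(u),\deg(v)\}$ is minimum. Let $B:=N[u]\cup N[v]$ and $K:=\{x\mid\deg(x)\geq\Delta\}$. Then $V(F)\setminus K$ is independent, $K\neq\emptyset$, $|B|\cdot|K|\leq 4m$, and $\mu(F\setminus B)\leq\mu(F)/2$.
\end{lem}

\begin{proof}
By the choice of $uv$, every edge has an end in $K$. We have $|B|\leq2\Delta$ and $|K|\leq 2m/\Delta$. The subgraph induced by $(V(F)\setminus B)\cup\{u,v\}$ is the disjoint union of $F\setminus B$ and an edge. It has $2\mu(F\setminus B)$ maximal independent sets, and Lemma \ref{lem:mono} gives the last inequality.
\end{proof}

Algorithm \ref{algo:idom} first lists the solutions of $F\setminus B$, which serve as starting points. Four more recursive calls provide the partition. The family $\cR$ is then closed under the moves of Lemma \ref{lem:closure}. From Line 6 on, $\gamma$, $\Ins$ and $\Test$ refer to the graph $F$ and the partition $(C_0,\ldots,C_p)$.

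\begin{algorithm2e}[ht]
\DontPrintSemicolon
\caption{$\Alg(H)$}
\label{algo:idom}
\KwIn{A graph $H$.}
\KwOut{The list $\cI(H)$.}
\nl Let $J$ be the set of isolated vertices of $H$ and $F:=H\setminus J$; if $F$ has no vertex, return $\{J\}$\;
\nl Compute $uv$, $B$ and $K$ as in Lemma \ref{lem:threshold}, and split $K$ into $W_1,\ldots,W_4$ by Lemma \ref{lem:cut}\;
\nl $\cL:=\Alg(F\setminus B)$\;
\nl $\cL_i:=\Alg(F[W_i])$ for $i=1,\ldots,4$\;
\nl Let $C_0:=V(F)\setminus K$; from $\cL_1,\ldots,\cL_4$, compute a partition $(C_1,\ldots,C_p)$ of $K$ by Lemma \ref{lem:greedy} and Corollary \ref{cor:levels}\;
\nl Start with $\cR:=\emptyset$ and call $\Ins(\gamma(S))$ for each $S\in\cL$\;
\nl \ForEach{$S\in\cR$, including those inserted during this loop, and each $z\in B\setminus S$}{
\nl $X:=\big((S\setminus N(z))\cup\{z\}\big)\cap K$\;
\nl \While{$\Test(X)$ fails}{
\nl Compute the new solution $T$ given by the failure and call $\Ins(T)$\;
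}
}
\nl Return $\{S\cup J\mid S\in\cR\}$\;
\end{algorithm2e}

\begin{lem}\label{lem:call}
The call $\Alg(H)$ returns $\cI(H)$. Moreover, there is a constant $c$ with the following property. Suppose that, at some moment of the call, $\cR$ and each list already returned on Lines 3 and 4 have at most $k$ members, where $k\geq1$. Then the time spent so far outside recursive calls is at most $ck\size{H}$.
\end{lem}

\begin{proof}
Each recursive call is made on a graph with fewer edges, so we may assume by induction that it is correct. The partition of Line 5 satisfies the hypothesis of Proposition \ref{prop:structure}. The sets inserted on Line 6 are distinct by Lemma \ref{lem:mono}. Each failed test enlarges $\cR$, so the loops terminate.

Line 6 ensures condition (i) of Lemma \ref{lem:closure}. For a pair $(S,z)$ on Line 7, let $Q:=(S\setminus N(z))\cup\{z\}$. The inner loop ends with a successful test. Hence $\cR$ contains $\gamma(Q\cap K)=\gamma(Q)$, which contains $Q$ by Lemma \ref{lem:gamma}. This is condition (ii), and so finally $\cR=\cI(F)$.

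We turn to the running time. Lines 1 and 2, and the construction of the subgraphs, take time $O(\size{H})$. Lines 5, 6 and 11 take time $O(k\size{H})$. Before Line 7 we build the adjacency matrix between $B$ and $K$, which has $O(\size{H})$ entries by Lemma \ref{lem:threshold}. Line 8 then takes time $O(|K|)$, and so does each test, by Corollary \ref{cor:levels}. At most $k|B|$ pairs $(S,z)$ have been considered, so Line 8 and the successful tests have cost $O(k|B||K|)=O(k\size{H})$. At most $k+1$ tests have failed, and each costs $O(\size{H})$ together with Line 10.

No recursive call takes place after Line 4. The tables of Lemma \ref{lem:names} thus serve one call at a time, and that call erases them within the same bound.
\end{proof}

\begin{prop}\label{prop:total}
The call $\Alg(H)$ takes total time $O(\mu(H)\size{H})$.
\end{prop}

\begin{proof}
Let $H$ have $n$ vertices and $m$ edges, and let $\mu:=\mu(H)=\mu(F)$. We show by induction on $m$ that the time is at most $c(1+n+32m)\mu$. By Lemma \ref{lem:mono}, all lists in the call have at most $\mu$ members. By Lemma \ref{lem:call}, the time outside recursive calls is at most $c(1+n+m)\mu$. This settles the case $m=0$.

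Let $m\geq1$. The graph $F$ has at most $2m$ vertices, and $F\setminus B$ has fewer. By Lemma \ref{lem:threshold}, Line 3 costs at most $c(2m+32m)\mu/2=17cm\mu$. By Lemma \ref{lem:cut}, Line 4 costs at most $c(4+2m+8m)\mu\leq14cm\mu$. The three contributions add up to $c(1+n+32m)\mu$.
\end{proof}

We can now prove our main result.

\begin{thm}\label{thm:idom}
The independent dominating sets of a graph $G$ with $n$ vertices and $m$ edges can be enumerated by a deterministic algorithm with delay $O(n+m)$ and space $O((n+m)\,\mu(G))$.
\end{thm}

\begin{proof}
We apply Lemma \ref{lem:delay} to $\Alg(G)$. Every call is made on an induced subgraph of $G$, and we let it remember the original names of its vertices. A call is \emph{pending} if it has started and has not returned. Let $k$ be the largest value taken so far by either of the following quantities:
\begin{enumerate}
\item[(a)] the size of the family $\cR$ of some call;
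\item[(b)] one plus the number of pending calls that wait on Line 3.
\end{enumerate}

We first check condition (i). If $k$ grows because of (a), the family $\cR$ provides the $k$ sets. If it grows because of (b), let $u_1v_1,\ldots,u_{k-1}v_{k-1}$ be the edges chosen by the waiting calls, from the outermost to the innermost. Each of these calls removes the ends of its edge, and their neighbours, before the later ones start. The edges therefore form an induced matching of $G$. The sets $\{u_1,\ldots,u_i,v_{i+1},\ldots,v_{k-1}\}$, for $0\leq i\leq k-1$, are $k$ distinct maximal independent sets of this matching.

We now check condition (ii). Charge to each pending call its own steps and those of its completed recursive calls. This accounts for all the time spent. Fewer than $k$ calls wait on Line 3, and each of them is charged $O(\size{G})$.

Consider any other pending call, say on a graph $H$. It has at most five completed recursive calls, and each of them returned at most $k$ sets. By Lemma \ref{lem:call} and Proposition \ref{prop:total}, it is charged $O(k\size{H})$. Let $H_0,H_1,\ldots,H_t$ be the graphs of these other calls, from the outermost to the innermost. All of them except the last wait on Line 4. By Lemma \ref{lem:cut}, $H_i$ has $m_i\leq m/4^i$ edges. For $i\geq1$ we have $m_{i-1}\geq1$, and $H_i$ contains no isolated vertex of $H_{i-1}$. Hence $\size{H_i}\leq1+3m_{i-1}\leq4m_{i-1}$. It follows that $\sum_i\size{H_i}=O(\size{G})$, and the total time is $O(k\size{G})$.
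\end{proof}

\begin{cor}\label{cor:trans}
\trans\ can be solved with linear delay in hypergraphs whose hyperedges have size at most two.
\end{cor}

\begin{proof}
Let $U$ be the set of vertices that form a hyperedge on their own. The hyperedges disjoint from $U$ form a graph $G$ on the remaining vertices. The minimal transversals are the sets $U\cup(V(G)\setminus S)$ with $S\in\cI(G)$.
\end{proof}

\begin{rem}
For delay $O(n^2)$, Lemmas \ref{lem:names} and \ref{lem:diff} are not needed. One can keep the states of each level in a binary trie, and let the link of $A$ for $x$ be the leaf of $A\setminus N(x)$. An insertion then takes time $O(n^2)$. If $K$ is split into four parts of nearly equal size, the analysis goes through with $n^2$ in the role of $m$. Apart from the counter $k$, this version handles only pointers and integers of $O(\log n)$ bits.
\end{rem}

\section{Maximal Cliques}\label{sec:cliques}

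The complement of a sparse graph is dense, so Theorem \ref{thm:idom} does not give linear delay for \cliq. In this section we use the degrees as weights in Proposition \ref{prop:levels}. This takes the place of Lemma \ref{lem:threshold}.

Let $G$ be a graph without isolated vertices, and let $(C_1,\ldots,C_p)$ be a partition of $V(G)$ into non-empty cliques. We read Definition \ref{def:gamma} and Lemmas \ref{lem:gamma} and \ref{lem:trace} in the complement of $G$, with $C_0=\emptyset$. The complement is never built, and $N$ and $\deg$ still refer to $G$. Thus, for a clique $Q$, the set $A_j(Q)$ consists of the vertices of $C_j$ adjacent to all of $Q\cap C_{>j}$. The maximal clique $\gamma(Q)\supseteq Q$ keeps a vertex $y$ if $y\in A_{\ell(y)}(Q)$ and $y$ is adjacent to all vertices kept before. Both conditions can be checked by counting neighbours of $y$, so $\gamma(Q)$ is computed in time $O(\size{G})$.

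\begin{prop}\label{prop:structure-cliques}
After a pre-processing in time $O(\size{G})$, one can maintain a family $\cR$ of maximal cliques of $G$ under the following operations.
\begin{enumerate}
\item[(i)] $\Ins(T)$ adds a new maximal clique $T$ in time $O(\size{G})$.
\item[(ii)] $\Test(S,z)$ takes $S\in\cR$ and $z\notin S$ and runs in time
\[
O\Big(\deg(z)+\sum_{x\in S\cap N(z)}\ell(x)\Big).
\]
It either succeeds, and then $\gamma((S\cap N(z))\cup\{z\})\in\cR$, or fails, and then a maximal clique outside $\cR$ can be computed in additional time $O(\size{G})$.
\end{enumerate}
\end{prop}

\begin{proof}
The pre-processing lists, for each $j$, the vertices $x\in C_{>j}$ that have a neighbour in $C_j$, together with the sorted sets $N(x)\cap C_j$.

The states of level $j$ are again the traces on $C_j$ of the members of $\cR$. We now name a set $A\subseteq C_j$ by the sequence formed by $j$ and the sorted elements of $A$. If $A$ is a state, the cell of this name points to its bit vector. For each state $A$ of level $j$ and each vertex $x$ listed for $j$, we store the name of $A\cap N(x)$ in the cell of the pair formed by the name of $A$ and $x$. Creating a state takes time linear in $|C_j|$ plus the number of edges between $C_j$ and $C_{>j}$. Over all levels this is $O(\size{G})$.

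For each $T\in\cR$, with sorted vertices $t_1,t_2,\ldots$, we name all prefixes of this list, including the empty one, and make their cells point to $T$. We also store, for every vertex $y$, the length $f_T(y)$ of the longest prefix contained in $N(y)$. To compute it, start with $f_T=0$. For $i=1,2,\ldots$ in turn, set $f_T(y):=i$ for each $y\in N(t_i)$ with $f_T(y)=i-1$. This takes time $O(\size{G})$ and proves (i).

For the test, we obtain $Q:=(S\cap N(z))\cup\{z\}$ from the adjacency list of $z$. Since $\gamma(Q)$ is a clique containing $z$, it lies in $N[z]$. We therefore compute $A_j(Q)$ only for the at most $\deg(z)+1$ levels $j$ that occur in $N[z]$. For such a level, we start from the state $C_j$ and pass from $A$ to $A\cap N(x)$ for each $x\in Q\cap C_{>j}$. If nothing is stored for the state $A$ and the vertex $x$, then $x$ has no neighbour in $C_j$, and we record that $A_j(Q)=\emptyset$. If $C_j$ or a set whose name we read is not a state, the test fails, and Lemma \ref{lem:trace} gives a new maximal clique. The vertex $z$ is used at most once per level, and each $x\in S\cap N(z)$ is used fewer than $\ell(x)$ times. The time is thus as claimed.

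We then scan $N[z]$ in order, and maintain the name and the length of the list $P$ of vertices kept so far. The cell of $P$ points to a member $T$ of $\cR$ that has $P$ as a prefix. A vertex $y$ is kept if and only if $y\in A_{\ell(y)}(Q)$ and $f_T(y)\geq|P|$, which is checked in constant time. If the cell of the extended list is empty, then $\gamma(Q)\notin\cR$, and the test fails with $\gamma(Q)$ as the new solution. If the scan ends, then $\gamma(Q)$ is a prefix of a member of $\cR$. Being a maximal clique, it is equal to that member, and the test succeeds.
\end{proof}

\begin{thm}\label{thm:clique}
The maximal cliques of a graph with $n$ vertices and $m$ edges can be enumerated by a deterministic algorithm with delay $O(n+m)$ and space $O(n+m)$ per maximal clique.
\end{thm}

\begin{proof}
We describe a recursive call on a graph $H$. If $H$ has no vertex, it returns $\{\emptyset\}$. Otherwise let $F$ be obtained from $H$ by removing the isolated vertices. If $F$ has $m_F\geq1$ edges, we find its maximal cliques as follows.

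We split $V(F)$ into $W_1,\ldots,W_4$ by Lemma \ref{lem:cut}, and list the maximal cliques of each $F[W_i]$ recursively. We then apply Lemma \ref{lem:greedy} and Proposition \ref{prop:levels} to the complement graphs, taking as $w(x)$ the degree of $x$ in $F$. Neither step looks at the edges. We obtain a partition of $V(F)$ into cliques such that every clique $S$ of $F$ satisfies
\begin{equation}\label{eq:weights}
\sum_{x\in S}\deg(x)\,\ell(x)\leq 8m_F.
\end{equation}
We insert $\gamma(\emptyset)$ in an empty family $\cR$. For each $S\in\cR$, including those inserted later, and each $z\in V(F)\setminus S$, we repeat $\Test(S,z)$ until it succeeds, and we insert the new solution after each failure. By Lemma \ref{lem:closure}, applied to the complement of $F$ with $B=V(F)$, the family $\cR$ ends up containing all maximal cliques of $F$.

In all cases the call finishes by appending the isolated vertices of $H$ to its list, one at a time, as singleton cliques.

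For a fixed $S$, one test for each $z$ costs in total, up to a constant factor,
\[
\sum_{z\in V(F)}\Big(\deg(z)+\sum_{x\in S\cap N(z)}\ell(x)\Big)
=2m_F+\sum_{x\in S}\deg(x)\,\ell(x)\leq 10m_F
\]
by \eqref{eq:weights}. In particular a failed test costs $O(\size{H})$, which we charge to the solution that it yields. Hence the time bound of Lemma \ref{lem:call} holds for this algorithm too, with $k$ bounding the list of the call and the lists returned to it. The induction of Proposition \ref{prop:total}, without the term for Line 3, gives a total time of $O(\size{H})$ per maximal clique of $H$.

Finally, let $k$ be the largest size reached so far by the list of any call, and at least $1$. Condition (i) of Lemma \ref{lem:delay} is immediate. Each pending call on a graph $H$ has taken time $O(k\size{H})$, including its completed recursive calls. As in the proof of Theorem \ref{thm:idom}, the sizes of the pending graphs add up to $O(n+m)$. This gives condition (ii).
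\end{proof}

A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ later neighbours. Manoussakis \cite{Man17} reduced \cliq\ in such graphs to \cliq\ in graphs with about $d$ vertices. Combined with Theorem \ref{thm:clique}, his reduction gives the following bound. We include the argument because we need it for the delay.

\begin{cor}\label{cor:degenerate}
Let $G$ be a $d$-degenerate graph, with $d\geq1$, whose largest clique has $q$ vertices. After a pre-processing in time $O(n+m)$, the maximal cliques of $G$ can be enumerated with delay $O(qd^2)$.
\end{cor}

\begin{proof}
Compute a degeneracy ordering $v_1,\ldots,v_n$ in linear time \cite{MB83}. For $i=1,\ldots,n$, build in time $O(d^2)$ the graph $H_i$ induced by the later neighbours of $v_i$, and list its maximal cliques $Z$ by Theorem \ref{thm:clique}. Call the sets $Z\cup\{v_i\}$ \emph{candidates}. Each $i$ gives at least one candidate, so the candidates are produced with delay $O(d^2)$. They are pairwise distinct and include all maximal cliques of $G$.

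A candidate with first vertex $v_i$ is a maximal clique of $G[\{v_i,\ldots,v_n\}]$. It is therefore a suffix of every maximal clique of $G$ that contains it. Consequently, it fails to be maximal in $G$ exactly when it is a suffix of a maximal clique found earlier. We check this in time $O(d)$ by naming the reversed lists of the maximal cliques found.

Let $T_1,T_2,\ldots$ be the maximal cliques in the order in which they are found. Every candidate that precedes $T_j$ is a non-empty suffix of some $T_i$ with $i<j$. So, for some constant $c$, the clique $T_j$ is found within $cd^2(1+\sum_{i<j}|T_i|)$ steps. The same bound, with the sum taken over all maximal cliques, holds for the whole run. We keep the cliques in a queue, output $T_1$ after $cd^2$ steps, and output $T_{j+1}$ a further $cd^2|T_j|$ steps after $T_j$.
\end{proof}

Two questions remain. The first is whether \idom\ admits linear delay together with polynomial space. The second is whether, after a polynomial pre-processing, the delay can be brought close to $O(n)$, the time needed to write a solution. We know no lower bound that excludes this.

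\end{document}
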